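\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}

\title[An Expansion Formula and a Basis]{An Expansion Formula and a Basis for Decorated Super-Teichm\"uller Spaces of Marked Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cluster algebras; Laurent phenomenon; decorated super-Teichm\"uller spaces; bangle bases}
\subjclass[2020]{13F60; 17A70; 30F60}

\begin{document}

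\begin{abstract}
We give a combinatorial Laurent expansion for every super $\lambda$-length and, up to sign, every $\mu$-invariant on a marked surface, for any ideal triangulation and any spin structure. The terms are indexed by matchings between vertices and triangles, and in a disk no two terms cancel. This extends the super $T$-path formula of Musiker, Ovenhouse and Zhang and answers two of their questions. For surfaces without punctures, the same construction gives a basis of the ring of all elements that are Laurent in every triangulation, a super analogue of the bangle basis. For a disk, this ring is generated by the $\lambda$-lengths, the rescaled $\mu$-invariants, and the inverses of the boundary $\lambda$-lengths.
\end{abstract}

\maketitle

\section{Introduction}

The cluster variables of a cluster algebra are Laurent polynomials in any initial cluster~\cite{FZ}. For the cluster algebra of a marked surface \cite{FG,FST} they are Penner's $\lambda$-lengths \cite{Pen}. Their expansions are then described by $T$-paths \cite{Sch}, by matchings of snake graphs \cite{MSW1}, or by matchings of angles \cite{Yur}. In a polygon one can also match vertices with triangles. This model goes back to Broline, Crowe and Isaacs \cite{BCI} and was given weights by Carroll and Price (see \cite{Pro}). When there are no punctures, arcs and closed curves together give the \emph{bangle basis} of the ring of universally Laurent functions \cite{FG,MSW2,Mul,CLS}.

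In the decorated super-Teichm\"uller space of Penner and Zeitlin \cite{PZ}, each triangle also carries an odd coordinate, its $\mu$-invariant. Musiker, Ovenhouse and Zhang \cite[Theorem~5.9]{MOZ1} expanded the super $\lambda$-lengths of a polygon as sums over super $T$-paths. Later formulas use double dimer covers \cite{MOZ2}, $\mathrm{OSp}(1|2)$ holonomy matrices \cite{MOZ3}, and quiver representations \cite{CFGS}. Through the universal cover, the matrices also compute $\lambda$-lengths on other surfaces. Musiker \cite{Mus} used them to obtain signed formulas for the once-punctured torus and certain annuli; see \cite{BJKMY} for positivity on the torus. The $\mu$-invariants expanded in these works belong to triangles with a side in the initial triangulation. Questions~8.1 and~8.2 of \cite{MOZ1} ask for formulas for the remaining triangles and for general surfaces, and \cite[Section~6]{Mus} asks for a super analogue of the bangle basis of an annulus.

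Our main result, Theorem~\ref{thm:main}, is one expansion formula for all ideal polygons on all marked surfaces. Its cases of two and three vertices give every $\lambda$-length and every $\mu$-invariant. The formula is cancellation-free in a disk, and examples show that minus signs cannot be avoided. Our second result, Theorem~\ref{thm:basis}, constructs a basis of super bangles for every unpunctured surface. For these surfaces, therefore, the expansions given here account for every universally Laurent element.

Both results come from a Berezin integral with one odd variable at each vertex, which we show is unchanged by flips. The integrand was suggested by the $\mathrm{OSp}(1|2)$ geometry of \cite{PZ,MOZ3}. Berezin integrals on triangulations have been used to build topological invariants, for example by Korepanov \cite{Kor}. The idea of proving a basis theorem by controlling both top and bottom terms is taken from Qin \cite{Qin}.

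\section{Decorated super-Teichm\"uller theory}

Let $S$ be a compact connected oriented surface with finitely many marked points, at least one on each boundary component. Interior marked points (\emph{punctures}) are allowed until Section~\ref{sec:basis}. Fix an ideal triangulation $T$, whose edges include the boundary segments. Fix also an arbitrary orientation of its interior edges, representing a spin structure. Each edge $e$ has an even $\lambda$-length $x_e$, and each triangle $t$ has an odd $\mu$-invariant $\theta_t$. Reversing the sides of $t$ and negating $\theta_t$ describes the same point of the space.

Consider a quadrilateral with vertices $1,2,3,4$ in counterclockwise order, sides $d=x_{12}$, $c=x_{23}$, $b=x_{34}$, $a=x_{14}$, and diagonal $e$ oriented $1\to3$. A \emph{flip} replaces $e$ by the diagonal $f$ oriented $2\to4$, and reverses the side $34$. Write $\sigma,\theta,\theta',\sigma'$ for the $\mu$-invariants of $123$, $134$, $124$, $234$. The super Ptolemy relations \cite{PZ}, in the conventions of \cite[Section~4]{MOZ1}, are
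\begin{equation}\label{eq:ptolemy0}
ef=ac+bd+\sqrt{abcd}\,\sigma\theta,\qquad
\theta'=\frac{\theta\sqrt{bd}+\sigma\sqrt{ac}}{\sqrt{ac+bd}},\qquad
\sigma'=\frac{\sigma\sqrt{bd}-\theta\sqrt{ac}}{\sqrt{ac+bd}} .
\end{equation}
Since $\sigma\theta$ annihilates both numerators, the denominators may be replaced by $\sqrt{ef}$. For a triangle $t=pqr$ put
\[\Theta_t=\sqrt{x_{pq}x_{qr}x_{rp}}\;\theta_t .\]
With $\Sigma,\Theta,\Theta',\Sigma'$ denoting the rescalings of $\sigma,\theta,\theta',\sigma'$, the relations become
\begin{equation}\label{eq:ptolemy}
ef=ac+bd+\frac{\Sigma\Theta}{e},\qquad e\Theta'=a\Sigma+d\Theta,\qquad e\Sigma'=b\Sigma-c\Theta .
\end{equation}
Thus all flips take place in $\mathbb Q(x_e)\otimes\bigwedge(\Theta_t)$. The \emph{Laurent ring} of $T$ is the subring
\[\cL_T=\ZZ[x_e^{\pm1}]\otimes\textstyle\bigwedge(\Theta_t).\]

Let $\widetilde S$ be the universal cover of $S$ minus its punctures, with the punctures restored as ideal vertices. We lift $T$ to $\widetilde S$, together with its orientation and its variables. A \emph{polygon of $T$} is a finite union $P$ of lifted triangles that is connected across edges. We set
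\begin{equation}\label{eq:omega}
\Omega_P=\prod_{t\subset P}\Theta_t\Big/\prod_{e\text{ interior to }P}x_e ,
\end{equation}
which is defined up to sign. We regard a single edge $e$ as a polygon with two vertices, with $\Omega_e=x_e$. A triangle has $\Omega_t=\Theta_t$.

\section{Super matchings}

\subsection{Corner variables}
Let $Q$ be a polygon of $T$ with at least one triangle. Give each vertex $v$ of $Q$ a new odd variable $\xi_v$. Give each corner at $v$ one of the values $\pm\xi_v$, according to the following rule.
\begin{quote}
(C) The variables of two consecutive corners are equal if the edge between them points away from the vertex, and opposite if it points toward the vertex.
\end{quote}
This determines the corner variables up to replacing $\xi_v$ by $-\xi_v$. When we discuss a triangle $t=pqr$, its vertices are listed counterclockwise and $\psi_p,\psi_q,\psi_r$ denote its corner variables.

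The product $\psi_p\psi_q$ depends only on the edge $pq$. Indeed, passing to the other triangle on that edge reverses the order of the factors and negates one of them.

\subsection{Super matchings and their weights}
Let $A$ be a set of at least two vertices of $Q$, and call the other vertices $v_1,\dots,v_s$ \emph{free}. Choose a boundary edge of $Q$ with an endpoint in $A$, and call it the \emph{root}. The \emph{base} of a triangle is its side facing the root; the root is the base of the triangle containing it.

\begin{Definition}\label{def:matching}
A \emph{super matching} $M$ of $(Q,A)$ assigns to each triangle $t=pqr$, with base $pq$, one of the five sets below, so that every free vertex is used exactly once and no vertex of $A$ is used. The choice determines a term $\tau_t$:
\[
\begin{array}{c|ccccc}
\text{set}&\varnothing&\{p\}&\{q\}&\{r\}&\{p,q\}\\ \hline
\tau_t&\Theta_t&x_{qr}\psi_p&x_{rp}\psi_q&x_{pq}\psi_r&\Theta_t\psi_p\psi_q/x_{pq}
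\end{array}
\]
Fix an order on the triangles. The \emph{weight} of $M$ is defined by
\[\prod_t\tau_t=\wt(M)\,\xi_{v_1}\cdots\xi_{v_s}.\]
\end{Definition}

So $\wt(M)$ is a Laurent monomial times the sign of a permutation and the signs of the matched corners. Every $\tau_t$ is odd, so changing the chosen orders multiplies all weights by the same sign.

\subsection{Expansion formula}

\begin{Theorem}\label{thm:main}
Let $T'$ be obtained from $T$ by any sequence of flips. Let $P$ be a polygon of $T'$ with vertex set $A$, and let $Q$ be any polygon of $T$ (other than an edge) whose vertices include $A$. Then
\begin{equation}\label{eq:main}
\Omega_P=\pm\frac{1}{\prod_{e\text{ interior to }Q}x_e}\sum_{M}\wt(M),
\end{equation}
where $M$ runs over the super matchings of $(Q,A)$.

If $S$ is an unpunctured disk, the sum is cancellation-free: two weights that agree up to sign are equal.
\end{Theorem}

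In particular, every $\lambda$-length and every rescaled $\mu$-invariant lies in $\cL_T$, and up to sign it does not depend on the flips used to reach it. For an arc, the sign in \eqref{eq:main} is the one that makes the terms without odd variables positive; in a disk these terms are the Carroll--Price formula. For a triangle the sign is not intrinsic \cite[Remark~4.2]{MOZ1}. Arcs with self-crossings, whose $\lambda$-lengths are defined by lifting to a polygon, are covered by applying the theorem to that polygon.

\begin{Example}\label{ex:hexagon}
Take a hexagon with vertices $1,\dots,6$ in counterclockwise order and diagonals $1\to3$, $3\to5$, $5\to1$. The triangle $246$ has no side in $T$. There are $19$ super matchings, and they give
\begin{align*}
\pm x_{13}x_{35}x_{15}\,\Theta_{246}={}&(x_{23}x_{45}x_{16}-x_{12}x_{34}x_{56})\,\Theta_{135}-2\,\Theta_{123}\Theta_{345}\Theta_{156}\\
&-\sum_{\mathrm{cyc}}(x_{35}x_{45}x_{16}+x_{15}x_{34}x_{56}+x_{13}x_{45}x_{56})\,\Theta_{123}\\
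&+\sum_{\mathrm{cyc}}\Big(\frac{x_{16}}{x_{13}}-\frac{x_{56}}{x_{35}}\Big)\Theta_{135}\Theta_{123}\Theta_{345}.
\end{align*}
Each sum runs over the three rotations $i\mapsto i+2j$. The coefficient of $\Theta_{135}$ has terms of both signs. So no choice of orientation or ordering makes this expansion positive, in contrast with the $\lambda$-lengths of \cite{MOZ1}.
\end{Example}

\begin{Example}\label{ex:annulus}
On other surfaces positivity fails already for arcs. Take an annulus with one marked point on each boundary component, boundary lengths $1$, arcs $x,y$, and triangles $\sigma,\theta$. Flipping $y$ and then $x$ gives
\[y'=\frac{x^2+1+\epsilon x}{y},\qquad x'=\frac{y'^2+1+\epsilon' y'}{x},\]
where $\epsilon,\epsilon'\in\{\pm\sigma\theta\}$. Reversing the initial orientation of $x$ negates $\epsilon'$ and leaves $\epsilon$ unchanged. For the spin structure with $\epsilon'=-\epsilon$, the coefficient of $\epsilon$ in $x'$ is $(x^2+1)(2x-y)/(xy^2)$.
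\end{Example}

\section{Proof of Theorem~\ref{thm:main}}

We first construct a flip-invariant integral, in the generality needed for Section~\ref{sec:basis}. Evaluating it in $T'$ and in $T$ gives the two sides of \eqref{eq:main}. We then rule out cancellation.

\subsection{A flip-invariant integral}
Let $H$ be a finitely generated group of deck transformations of $\widetilde S$, in which no nontrivial element fixes a marked point. Let $A$ be a finite set of marked points of $S_H=\widetilde S/H$. A \emph{core} for $(H,A)$ is a finite connected set $Q$ of triangles of $S_H$ whose vertices include $A$, and whose dual graph contains every cycle of the dual graph of $S_H$. For $H=1$ the cores are the polygons in Theorem~\ref{thm:main}.

The triangles around a marked point form a path without backtracking in the dual graph. Such a path cannot return to $Q$ after leaving it. Hence the corners of $Q$ at each vertex form one linearly ordered fan, and rule (C) makes sense. For a triangle $t=pqr$ and an edge $e=pq$ of $t$, put
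\begin{equation}\label{eq:D}
D_t=\Theta_t+x_{qr}\psi_p+x_{rp}\psi_q+x_{pq}\psi_r-\psi_p\psi_q\psi_r,\qquad m_e=x_e-\psi_p\psi_q .
\end{equation}
Note that $m_e^{-1}=x_e^{-1}+x_e^{-2}\psi_p\psi_q$. Define
\[W_Q=\prod_{t\subset Q}D_t\Big/\prod_{e\text{ interior to }Q}m_e .\]
Set $\xi_a=0$ for all $a\in A$, and let $Z(H,A)\in\cL_T$ be the coefficient in $W_Q$ of the product of the remaining $\xi_v$. In other words, $Z(H,A)$ is the Berezin integral of $W_Q$ over the free vertices. It is defined up to sign.

\begin{Proposition}\label{prop:inv}
Up to sign, $Z(H,A)$ does not depend on the core and is unchanged by flips of $T$.
\end{Proposition}

\begin{proof}
Any two cores lie in a third, which is obtained from each of them by repeatedly attaching a triangle along a single edge. Suppose $t=pqr$ is attached along $pq$. Then $r$ is a new free vertex, and $W_Q$ is multiplied by
\begin{equation}\label{eq:ear}
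\frac{D_t}{m_{pq}}=\psi_r+\frac{\Theta_t+x_{qr}\psi_p+x_{rp}\psi_q}{m_{pq}} .
\end{equation}
The coefficient of $\psi_r$ is $1$, so $Z$ changes at most by a sign.

Now flip an edge $e$ of $T$. Enlarge $Q$ so that every lift of $e$ in $Q$ is interior. Flipping all these lifts gives a core for the new triangulation with the same vertices. In each flipped quadrilateral, rule (C) lets us name the corner variables as on the left below, and we assign new ones as on the right:
\begin{equation}\label{eq:corners}
\begin{array}{ll}123:&(\psi_1,\psi_2,\psi_3)\\134:&(\psi_1,-\psi_3,\psi_4)\end{array}
\qquad\longrightarrow\qquad
\begin{array}{ll}124:&(\psi_1,\psi_2,\psi_4)\\234:&(\psi_2,\psi_3,-\psi_4).\end{array}
\end{equation}
The new variables satisfy (C) across $f$. Along the sides $12$, $23$ and $14$ the corner variables are unchanged. Along $34$ both are negated, which is what (C) requires when this side is reversed. So (C) holds on the new core, and the factors $m$ of the four sides are unchanged. This remains true when some sides or vertices are identified. Finally, Appendix~\ref{app} proves
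\begin{equation}\label{eq:flip}
\frac{D_{123}D_{134}}{m_e}=\frac{D_{234}D_{124}}{m_f}.
\end{equation}
Hence $W_Q$ is unchanged up to sign.
\end{proof}

Reversing the sides of a triangle $t$ and negating $\theta_t$ also preserves $Z$ up to sign: negate the corner variables in every lift of $t$, which negates $D_t$.

\subsection{Proof of the formula}
Take $H=1$ and compute $Z(1,A)$ first in $T'$. If $P$ contains a triangle, use $P$ as the core. There are no free vertices, so $Z=\pm\Omega_P$. If $P$ is an edge, use a triangle containing it, and again $Z=\pm\Omega_P$.

Now compute in $T$ with the core $Q$. The bases of the triangles are the interior edges of $Q$ and the root $e_0$, each occurring once. Also $m_{e_0}=x_{e_0}$, because $e_0$ has an endpoint in $A$. By \eqref{eq:ear}, a triangle with base $pq$ satisfies
\[
\frac{D_t}{m_{pq}}=\frac1{x_{pq}}\Big(\Theta_t+x_{qr}\psi_p+x_{rp}\psi_q+x_{pq}\psi_r+\frac{\Theta_t\psi_p\psi_q}{x_{pq}}\Big).
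\]
The five summands are the five terms of Definition~\ref{def:matching}. Multiplying over all $t$ and extracting the coefficient of $\xi_{v_1}\cdots\xi_{v_s}$ gives the right side of \eqref{eq:main}. Proposition~\ref{prop:inv} now proves the formula.

\subsection{Absence of cancellation}
Let $S$ be an unpunctured disk, so that the edges and triangles of $Q$ carry distinct variables. For an edge $e=pq$, let $Q_e$ be the set of triangles separated from the root by $e$, with $Q_{e_0}=Q$. Given a super matching, the \emph{state} $\omega_e\in\{1,\psi_p,\psi_q,\psi_p\psi_q\}$ records which endpoints of $e$ are used by $Q_e$. The \emph{charge} of $e$ is $p$ or $q$ in the two middle cases, and \emph{neutral} otherwise.

We claim that the monomial $\pm\wt(M)$ determines all charges. Give $x_{uv}$ degree one at $u$ and at $v$, and give $\Theta_t$ degree one at each vertex of $t$. Ignoring the $\psi$'s, the term $\tau_t$ has degree $0$ at the vertices it uses and degree $1$ at the other vertices of $t$. So the charge of $e$ is determined by $\deg_p-\deg_q$ of the product of the terms over $Q_e$. The variable $x_e$ does not affect this difference, and the other variables of $Q_e$ occur in no term outside $Q_e$. This proves the claim.

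Suppose the weights of $M$ and $M'$ agree up to sign. Then they have the same charges and use the same $\Theta$'s. For each of them, write the product of the terms over $Q_e$ as
\[s_e\cdot(\text{monomial in the }x\text{'s})\cdot\Pi_e\cdot\omega_e ,\qquad s_e=\pm1 .\]
Here $\Pi_e$ is the product, in a fixed order, of the $\Theta$'s used in $Q_e$ and the $\xi_v$ of the free vertices of $Q_e$ not on $e$. We show that $s_e$ is the same for $M$ and $M'$, by induction toward the root. This suffices, since $\omega_{e_0}$ is the same for both.

Let $t=pqr$ have base $e=pq$ and term $\tau$, and let $\omega',\omega''$ be the states of $qr$ and $rp$. The signs that come from commuting factors, or from rule (C), depend only on the charges and on the $\Theta$'s used. So we need only compare triples $(\tau,\omega',\omega'')$ that give the same charges on the three sides of $t$.

Suppose first that $r\in A$, or that $r$ is the charge of $qr$ or of $rp$. Then $\omega'$ and $\omega''$ are determined by their charges. The charge of $e$ then determines $\tau$, except for a possible choice between $\Theta_t$ and $\Theta_t\psi_p\psi_q/x_{pq}$. These two give the same $s_e$, as $\psi_p\psi_q$ is even.

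Otherwise $r$ is used by $t$ or by a neutral side. Omitting the $x$'s, the possible triples are
\begin{gather*}
(\psi_r,\ 1\text{ or }\psi_q,\ 1\text{ or }\psi_p),\qquad(\Theta_t,\ \psi_q\psi_r,\ 1\text{ or }\psi_p),\qquad(\Theta_t,\ 1\text{ or }\psi_q,\ \psi_r\psi_p),\\
(\psi_p,\ \psi_q\psi_r,\ 1),\qquad(\psi_q,\ 1,\ \psi_r\psi_p).
\end{gather*}
Their charges are distinct, except that $(\psi_r,1,1)$ and the last two make all three sides neutral. These three have products $\psi_r$, $\psi_p\psi_q\psi_r$ and $\psi_q\psi_r\psi_p$, each equal to $+\omega_e\psi_r$. This completes the induction and the proof of Theorem~\ref{thm:main}.\qed

\section{Super bangles}\label{sec:basis}

From now on $S$ has no punctures. We determine the ring of universally Laurent elements
\[\cU=\bigcap_{T'}\cL_{T'},\]
where $T'$ runs over the triangulations obtained from $T$ by flips. These are all the triangulations of $S$.

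\subsection{Classical bangles}
The \emph{$h$-length} of the corner $p$ of a triangle $pqr$ is $x_{qr}/(x_{pq}x_{rp})$. When we cross an interior edge $e$ counterclockwise around either endpoint, the $h$-length is multiplied by $y_e=bd/ac$, in the notation of \eqref{eq:ptolemy0}. Let $Y\subset\ZZ^T$ be the set of nonnegative integer combinations of the exponent vectors of the $y_e$.

Number the edge-ends at each marked point consecutively in counterclockwise order. Let $w(x_e)$ be the sum of the numbers of the two ends of $e$, and extend $w$ additively to monomials. The vertices $1,2,3,4$ contribute $-2,1,-2,1$ to $w(y_e)$, so $w(y_e)=-2$. Perturb $w$ slightly so that it is injective on $\ZZ^T$ and
\begin{equation}\label{eq:w}
w(y_e)<-1\quad\text{for every interior edge }e.
\end{equation}
The words \emph{top} and \emph{bottom} refer to $w$.

A \emph{lamination} $K$ is a finite collection of pairwise non-crossing simple arcs and non-contractible simple closed curves, up to isotopy. Boundary segments have arbitrary integer multiplicities, and the other curves have positive multiplicities. For a curve $\gamma$, let $x_\gamma$ be its classical $\lambda$-length or, if it is closed, the absolute trace of its holonomy. The \emph{bangle} $x_K$ is the product of the $x_\gamma$ with multiplicities. Let $g^+(K),g^-(K)\in\ZZ^T$ be its top and bottom exponents. We use the following known result.

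\begin{Theorem}[\cite{MSW2,Mul,CLS}]\label{thm:classical}
The bangles form a $\ZZ$-basis of the ring $\cU_0$ of functions that are integer Laurent polynomials in the classical $\lambda$-lengths of every triangulation. Each of the maps $K\mapsto g^+(K)$ and $K\mapsto g^-(K)$ is injective.
\end{Theorem}

With at least two marked points, the first statement is the commutative case of the main theorem of \cite{Mul}. The second follows from the $g$-vector bijection \cite[Theorem~1.6]{MSW2}, applied to both orientations of $S$. The case of one marked point is treated in \cite{CLS}. There $\cU_0$ is considered with the single boundary length set to $1$, and that variable is restored by homogeneity of the Ptolemy relation.

\subsection{The basis}
Call a lamination \emph{even} if it is a boundary modulo $2$, that is, a cycle with zero class in $H_1(S;\ZZ/2)$. Suppose first that $K$ is even and has no negative multiplicities. Draw all copies of its curves disjointly except at marked points, pushing boundary segments slightly into the interior. Then $K$ bounds a unique union of complementary regions, which we color black.

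A black region $R$ may be a digon, a larger polygon, an annulus, or a surface of higher complexity. Its boundary curves are essential, so $H_R=\pi_1(R)$ embeds in $\pi_1(S)$. Thus $R$ lifts to $S_{H_R}$. The corners of the lift lie at distinct marked points, because the lifts of $R$ to $\widetilde S$ are convex. Let $A_R$ be the set of these points. The \emph{super bangle} of $K$ is
\[\Omega_K=\prod_{R\text{ black}}Z(H_R,A_R).\]
Adding two copies of a boundary segment $b$ adds a black digon, and so multiplies $\Omega_K$ by $\pm x_b$. We use this rule to define $\Omega_K$ for all even $K$. By Proposition~\ref{prop:inv}, $\Omega_K$ lies in $\cU$ and is independent of $T$ up to sign. Its Laurent expansion is obtained by multiplying out \eqref{eq:D}.

\begin{Theorem}\label{thm:basis}
For every unpunctured marked surface and every spin structure, the super bangles $\Omega_K$, with $K$ even, form a $\ZZ$-basis of $\cU$.
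\end{Theorem}

\begin{Corollary}\label{cor:disk}
If $S$ is a disk, then $\cU$ is generated as a ring by the $\lambda$-lengths $x_{ij}$, the rescaled $\mu$-invariants $\Theta_{ijk}$, and the inverses of the boundary $\lambda$-lengths.
\end{Corollary}

\subsection{Extreme terms}
Every monomial of $\cL_T$ has the form $\pm x^{g/2}\prod_{t\in I}\theta_t$ with $g\in\ZZ^T$ and $g\equiv\partial I\pmod 2$. We call $g$ its \emph{doubled exponent}. Since $S$ is connected and has boundary, $g$ determines $I$, and hence determines the monomial up to sign. The \emph{lowest part} of a nonzero element is its nonzero component of smallest degree in the odd variables.

\begin{Lemma}\label{lem:extreme}
\textup{(a)} A lamination $K$ is even if and only if $g^+(K)$ is a boundary modulo $2$.

\textup{(b)} Let $K$ be even. The lowest part of $\Omega_K$ contains the monomial of doubled exponent $g^+(K)$ with coefficient $\pm1$. All its doubled exponents $g$ satisfy $g\in g^+(K)+Y$ and $w(g)\ge w(g^-(K))$.
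\end{Lemma}

\begin{proof}
We may assume that $K$ has no negative multiplicities. Let $R$ be a black region or, for part (a), a digon or annulus around a single curve. A digon around an edge $e$ of $T$ has $Z=\pm x_e$ and needs no further discussion. In all other cases choose a minimal core $Q$ for $(H_R,A_R)$. By minimality, every free vertex has at least two corners. Orient $\partial Q$ with $Q$ on its left, and order the corners at each vertex counterclockwise. The \emph{first} corner is then the one on the outgoing boundary edge. By \eqref{eq:w}, its $h$-length is the top one at that vertex, and the last corner has the bottom one.

\smallskip
\emph{Step 1: the terms of smallest odd degree.} These terms of $Z(H_R,A_R)$ use neither the cubic part of any $D_t$ nor the nilpotent part of any $m_e^{-1}$. They are indexed by the choices of one corner at each free vertex, with no two chosen corners in the same triangle. Call a triangle \emph{empty} if it has no chosen corner. The term of such a choice is
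\begin{equation}\label{eq:lowterm}
\pm\prod_{e\subset\partial Q}x_e^{1/2}\prod_{\text{chosen corners}}h^{1/2}\prod_{t\text{ empty}}\theta_t .
\end{equation}
Choosing every first corner is allowed. Indeed, if a triangle contained two of them, it would have consecutive boundary edges $p\to q\to r$ with $q$ free, and $q$ would have only one corner. Every other choice changes the doubled exponent by a nonzero element of $Y$. No choice gives a smaller value of $w$ than taking every last corner.

\smallskip
\emph{Step 2: comparison with $x_\gamma$.} Cut $\partial Q$ at the points of $A_R$. Both $Q$ and the lift of $R$ are compact subsurfaces that carry the fundamental group of $S_{H_R}$ and have $A_R$ on their boundary. So the pieces of $\partial Q$ are homotopic to the boundary curves of $R$.

Consider the piece for a curve $\gamma$, with free vertices $v_1,\dots,v_n$ in order. If $\gamma$ is an arc, let $v_0,v_{n+1}$ be its endpoints; otherwise read indices modulo $n$. Let $z_i$ be the $\lambda$-length of the edge $v_iv_{i+1}$, and let $\eta_i$ be the sum of the $h$-lengths of $Q$ at $v_i$. Classically, the marked points of $\widetilde S$ are vectors in $\mathbb R^2$ up to sign, and $\lambda$-lengths are absolute determinants. With suitable signs, the vectors along the lifted piece satisfy
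\[u_{i+1}=z_i\eta_i\,u_i-(z_i/z_{i-1})\,u_{i-1},\]
because $h$-lengths at a vertex are additive. Solving this recurrence, or taking the trace of its transfer matrix, gives up to sign
\[x_\gamma=\prod_iz_i\ \sum_J\ \prod_{v_iv_{i+1}\in J}(-z_i^{-2})\prod_{v_i\text{ not covered by }J}\eta_i .\]
Here $J$ runs over the sets of disjoint edges of the piece, each joining two distinct free vertices.

Now $z_i^{-2}$ is the product of the $h$-lengths of the first corner at $v_i$ and the last corner at $v_{i+1}$. Both vertices have at least two corners, so $w(z_i^{-2})$ lies strictly between the bottom and top values of $w$ on $\eta_i\eta_{i+1}$. Hence the top monomial of $x_\gamma$ is $\prod z_i$ times the $h$-lengths of the first corners. The bottom monomial is obtained in the same way from the last corners.

Modulo $2$, the exponent of an $h$-length is the boundary of a triangle. So $g^+(\gamma)$ is homologous to $\gamma$, which proves (a).

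Each curve of an even $K$ has a black region on exactly one side. Multiply \eqref{eq:lowterm} over all black regions. The first corners give the doubled exponent $g^+(K)$, and the last corners give $g^-(K)$. Together with Step~1 this proves (b), provided the product of the first-corner terms is nonzero.

\smallskip
\emph{Step 3: no $\theta_t$ is repeated.} Realize $\widetilde S$ as a convex ideal polygon in the hyperbolic plane. Let $\widetilde Q$ be the preimage of $Q$, and let $\widetilde R$ be the corresponding lift of $R$. The ideal points of $\widetilde R$ are the lifts of $A_R$ and the limit points of $H_R$.

Let $pqr\subset\widetilde Q$ be empty for the choice of first corners. We claim that each of the circular intervals $[p,q)$, $[q,r)$, $[r,p)$ contains an ideal point of $\widetilde R$. If $pq$ is a boundary edge of $\widetilde Q$, then $p$ is not free, so $p$ is such a point. If $pq$ is interior, consider the part of $\widetilde Q$ beyond it. Either this part is infinite, and accumulates at a limit point in $(p,q)$, or it has a vertex in $(p,q)$ with only one corner, which is therefore not free. This proves the claim.

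Suppose two different empty triangles, from the same core or from two cores, lay over one triangle of $T$. Lift both to the same triangle $pqr$ of $\widetilde S$. We obtain two distinct lifts of black regions, each with ideal points in all three intervals. A lift of some curve of $K$ separates them, so their ideal points lie in complementary closed arcs $[u,u']$ and $[u',u]$. An arc $[u,u']$ that meets all three intervals contains two of $p,q,r$ in $(u,u']$. The same holds for $(u',u]$, which is disjoint from $(u,u']$. This is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:basis}}
By Lemma~\ref{lem:extreme} and Theorem~\ref{thm:classical}, the lowest parts of the $\Omega_K$ have distinct top monomials. So the $\Omega_K$ are linearly independent.

To prove that they span, we pass to classical functions by taking a norm. Let $0\ne F\in\cU$ have lowest part $F_k=\sum_{|I|=k}c_I(x)\,\theta_I$, where $\theta_I=\prod_{t\in I}\theta_t$, and put
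\[N(F)=\sum_{|I|=k}c_I^2\in\ZZ[x_e^{\pm1}].\]
By \eqref{eq:ptolemy0}, a flip changes the $\theta$'s by an orthogonal matrix. It changes the $x$'s by the classical Ptolemy relation, up to terms of positive odd degree. Exterior powers of an orthogonal matrix are orthogonal. Hence $k$ and the rational function $N(F)$ do not depend on the triangulation, and so $N(F)\in\cU_0$.

Different sets $I$ have different doubled exponents. Therefore the top and bottom exponents of $N(F)$ are the top and bottom doubled exponents of $F_k$.

Let $E$ be the set of doubled exponents of $F_k$, and put
\[C=\min_{g\in E}w(g),\qquad G=\{g\in E+Y:\ w(g)\ge C\}.\]
The set $G$ is finite by \eqref{eq:w}. Let $g$ be the top element of $E$. By Theorem~\ref{thm:classical}, $N(F)$ is a finite combination of bangles with distinct top exponents and distinct bottom exponents. So one of these bangles $x_K$ has $g^+(K)=g$, and every one of them has $w(g^-)\ge C$.

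Since $g$ is a boundary modulo $2$, Lemma~\ref{lem:extreme}(a) shows that $K$ is even. By part (b), the lowest part of $\Omega_K$ has the same top monomial as $F_k$, with coefficient $\pm1$. In particular it has degree $k$. Also by (b), all its doubled exponents lie in $G$.

Subtract the integer multiple of $\Omega_K$ that removes this monomial from $F$. The result lies in $\cU$ and has no terms of degree less than $k$. Its component of degree $k$ is supported in $G$, strictly below $g$. We can repeat the argument with the same $C$ and $G$, and after finitely many steps the component of degree $k$ vanishes. The odd degree is bounded by the number of triangles, so induction on $k$ finishes the proof.\qed

\begin{proof}[Proof of Corollary~\ref{cor:disk}]
In a disk all black regions are polygons. So it suffices to generate $\Omega_A=Z(1,A)$ for each vertex set $A$ with $|A|\ge4$. For $|A|=4$, equations \eqref{eq:ptolemy} and \eqref{eq:omega} give $\Omega_A=\pm(ef-ac-bd)$.

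For $|A|\ge5$, write $A=B\sqcup\{p,q,r\}$. Choose a triangulation containing $t=pqr$, and let $Q$ be the whole disk. For any vertex set $A'$, the element $\pm\Omega_{A'}$ is the coefficient of the product of all the $\xi_v$ in $W_Q\prod_{a\in A'}\xi_a$. Since $D_t$ is odd, $D_tW_Q=0$. Multiplying this by $\prod_{a\in B}\xi_a$ and taking that coefficient gives
\[\Omega_A=\pm\Theta_{pqr}\,\Omega_B\pm x_{qr}\,\Omega_{B\cup\{p\}}\pm x_{rp}\,\Omega_{B\cup\{q\}}\pm x_{pq}\,\Omega_{B\cup\{r\}} .\]
The corollary follows by induction on $|A|$.
\end{proof}

\section{Conclusions and future directions}

Corollary~\ref{cor:disk} gives a concrete candidate for the super cluster algebra of type $A$ sought in \cite{MOZ1}: the ring generated by the even and odd variables of all triangulations equals its own upper algebra, once boundary lengths are inverted. We have not proved the corresponding statement for other surfaces.

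\begin{Question}
For every unpunctured surface, is $\cU$ generated by the $x_e$ and $\Theta_t$ of all triangulations, together with the inverses of the boundary lengths?
\end{Question}

Theorem~\ref{thm:main} allows punctures, but our proof of Theorem~\ref{thm:basis} does not. The product of the $y_e$ around a puncture is $1$, so no $w$ satisfies \eqref{eq:w}.

\begin{Question}
What is a basis of $\cU$ for a punctured surface, and how does it depend on the spin structure at the punctures?
\end{Question}

Finally, outside the disk different triangles of $Q$ can lie over the same triangle of $T$, so terms of \eqref{eq:main} can vanish or cancel. Example~\ref{ex:annulus} rules out a positive formula in general, but a cancellation-free signed formula may still exist.

\appendix
\section{The flip identity}\label{app}

We prove \eqref{eq:flip}, with the corner variables \eqref{eq:corners}. Put
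\[k=ac+bd,\qquad n=\psi_1\psi_3,\qquad\alpha=c\psi_1+d\psi_3,\qquad\beta=b\psi_1-a\psi_3,\qquad m=m_e=e+n.\]
Then $\alpha\beta=-kn$, $\ n\psi_1=n\psi_3=0$, and $m^{-1}=e^{-1}-ne^{-2}$. Define the odd elements
\[\varphi=\frac{\Sigma+\alpha}{m},\qquad\chi=\frac{\Theta+\beta}{m},\qquad u=\psi_2+\varphi,\qquad v=\psi_4+\chi .\]
By \eqref{eq:D} we have $D_{123}=mu$ and $D_{134}=mv$. So the left side of \eqref{eq:flip} is $m\,uv$. On the right side,
\begin{gather*}
D_{124}=\Theta'+f\psi_1+a\psi_2+d\psi_4-\psi_1\psi_2\psi_4,\\
D_{234}=\Sigma'+f\psi_3+b\psi_2-c\psi_4-\psi_3\psi_2\psi_4,\qquad m_f=f-\psi_2\psi_4 .
\end{gather*}
The last two relations in \eqref{eq:ptolemy} give
\begin{align*}
a\varphi+d\chi&=\Theta'+\frac{k\psi_1-n\Theta'}{e},&\psi_1\varphi\chi&=\frac{\psi_1\Sigma\Theta}{e^2}+\frac{n\Theta'}{e},\\
b\varphi-c\chi&=\Sigma'+\frac{k\psi_3-n\Sigma'}{e},&\psi_3\varphi\chi&=\frac{\psi_3\Sigma\Theta}{e^2}+\frac{n\Sigma'}{e}.
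\end{align*}
Since $f=k/e+\Sigma\Theta/e^2$, the two rows add up to $\Theta'+f\psi_1$ and $\Sigma'+f\psi_3$, respectively. Therefore the constant terms cancel when we substitute $\psi_2=u-\varphi$ and $\psi_4=v-\chi$:
\begin{align*}
D_{124}&=(a-\psi_1\chi)\,u+(d+\psi_1\varphi)\,v-\psi_1uv,\\
D_{234}&=(b-\psi_3\chi)\,u-(c-\psi_3\varphi)\,v-\psi_3uv .
\end{align*}
Thus $D_{234}D_{124}=\Delta\,uv$, where
\begin{align*}
\Delta&=(b-\psi_3\chi)(d+\psi_1\varphi)+(c-\psi_3\varphi)(a-\psi_1\chi)\\
&=k+\beta\varphi-\alpha\chi+2n\varphi\chi
=k+\frac{\beta\Sigma-\alpha\Theta+2kn}{e}+\frac{2n\Sigma\Theta}{e^2}.
\end{align*}
Expanding
\[m(f-\varphi\chi)=(e+n)\Big(\frac ke+\frac{\Sigma\Theta}{e^2}\Big)-(\Sigma\Theta+\Sigma\beta+\alpha\Theta-kn)\Big(\frac1e-\frac n{e^2}\Big)\]
gives the same expression, so $\Delta=m(f-\varphi\chi)$. Finally, $m_f\,uv=(f-\varphi\chi)\,uv$ because $u^2=v^2=0$. Hence $D_{234}D_{124}=m\,m_f\,uv$, which is \eqref{eq:flip}.\qed

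\end{document}
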